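\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\x}{\mathbf{x}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\val}[1]{\langle #1\rangle}
\DeclareMathOperator{\lp}{lp}

\title{Parametrizing an integer linear program by a curve or a recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{90C10, 90C31, 11B37, 52C07, 68Q45}
\keywords{parametric integer linear programming, linear recurrence, Pell equation, finite automaton, convex hull}

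\begin{document}

\begin{abstract}
Let $f_\ell$ be the $\ell^{\text{th}}$ largest objective value of an integer linear program whose coefficients depend on parameters. Shen proved that $f_\ell$ is eventually quasi-polynomial when the coefficients are polynomials in one integer parameter, and Bogart, Goodrick, and Woods extended this to Presburger formulas. We allow any number of parameters, ranging over the integer points of any algebraic curve. We also determine exactly which rings of integer linear recurrences, used as coefficients, always make $f_\ell$ eventually linear recurrent: those in which any two elements are algebraically dependent and every element has eventually periodic sign. The ring generated by the Fibonacci numbers $F_t$ and $F_{t+1}$ is an example. Both results hold for Presburger formulas and have analogues for counting. For the same rings, we prove that the number of faces of each dimension of the integer hull is eventually quasi-polynomial.
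\end{abstract}

\maketitle

\section{Introduction}

An integer linear program asks for the maximum of $\mathbf{c}^{\intercal}\x$ over the vectors $\x\in\Z^n$ with $A\x\le\mathbf{b}$. In a parametric integer linear program (PILP), the entries of $A$, $\mathbf{b}$, and $\mathbf{c}$ are integer-valued functions of a parameter $t$. When they all belong to a ring $\Lambda$, we speak of a PILP \emph{over} $\Lambda$. We write
\[
R(t):=\{\x\in\R^n\mid A(t)\x\le\mathbf{b}(t)\},\qquad L(t):=R(t)\cap\Z^n .
\]
More generally, a family of sets $S(t)\subseteq\Z^n$ is \emph{definable over} $\Lambda$ if it is described by one formula, built from linear inequalities with coefficients in $\Lambda$ by Boolean operations and quantifiers over $\Z$. The parameter is never quantified. The $\ell^{\text{th}}$ largest objective value on $S(t)$, counted with multiplicity, is
\begin{equation}\label{fl}
f_\ell(t):=\sup\{v\in\Z\mid \mathbf{c}^{\intercal}(t)\x\ge v\text{ for at least $\ell$ points }\x\in S(t)\}\in\Z\cup\{\pm\infty\}.
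\end{equation}
For a PILP we take $S=L$. Our question is which coefficients force $f_\ell$ to have a closed form.

\begin{definition}
A \emph{recurrence} is an integer sequence that satisfies a linear recurrence with constant coefficients for all large $t$. A function $g\colon\Z_+\to\Z\cup\{\pm\infty\}$ is \emph{eventually linear recurrent} (ELR) if there is a $d\ge1$ such that each sequence $s\mapsto g(ds+j)$ agrees for large $s$ with a recurrence or with one of the constants $\pm\infty$. If these recurrences are polynomials, then $g$ is \emph{eventually quasi-polynomial} (EQP).
\end{definition}

The ring $\Lambda=\Z[t]$ is well understood. For bounded $R(t)$, Chen, Li, and Sam \cite{CLS} proved that $|L(t)|$ is EQP, and Shen \cite{Shen} proved that every $f_\ell$ is EQP. Bogart, Goodrick, and Woods then generalized both results.

\begin{theorem}[\cite{BGW}]\label{BGW}
Let $S$ be definable over $\Z[t]$. The set of $t$ for which $S(t)$ is nonempty is eventually periodic, $|S(t)|$ is EQP, and some vector of EQP functions lies in $S(t)$ whenever $S(t)$ is nonempty.
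\end{theorem}

The set in \eqref{fl} is definable, and so are its set of upper bounds and its maximum. Hence Theorem \ref{BGW} shows that $f_\ell$ is EQP for all $S$ and $\mathbf{c}$ over $\Z[t]$.

With two free parameters the picture changes. The function $\gcd(t_1,t_2)$ is an optimum value \cite{Shen}, and its graph lies on no algebraic surface. Bogart, Goodrick, Nguyen, and Woods \cite{BGNW} constructed a family definable over $\Z[t_1,t_2]$ whose size cannot be computed in polynomial time unless $\mathsf{P}=\mathsf{NP}$. Yet closed forms are known for some families that Theorem \ref{BGW} does not reach, such as the Frobenius number of the Fibonacci numbers $F_t,F_{t+2},F_{t+k}$ \cite{MRR}. For fixed $k$, this problem has two parameters $F_t$ and $F_{t+1}$, but they are tied by the equation $(F_{t+1}^2-F_tF_{t+1}-F_t^2)^2=1$.

We show that such a relation is what matters. Call two sequences $a,b$ \emph{algebraically dependent} if some nonzero $P\in\Z[X,Y]$ satisfies $P(a(t),b(t))=0$ for all large $t$.

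\begin{theorem}[Recurrence Form]\label{RF}
Let $\Lambda$ be a ring of recurrences containing $\Z$. The following are equivalent.
\begin{enumerate}
\item[(a)] For every PILP over $\Lambda$ and every $\ell$, the function $f_\ell$ is ELR.
\item[(b)] For every PILP over $\Lambda$ with $n=1$ and $R(t)$ bounded, the function $f_1$ is ELR.
\item[(c)] Any two elements of $\Lambda$ are algebraically dependent, and the sign of each element of $\Lambda$ is eventually periodic.
\item[(d)] For every family $S$ definable over $\Lambda$, every $\mathbf{c}\in\Lambda^n$, and every $\ell$, both $f_\ell(t)$ and $|S(t)|$ are ELR.
\end{enumerate}
\end{theorem}

For example, let $\Lambda$ be generated by all the sequences $F_{pt+p'}$. On each parity class its elements are Laurent polynomials in $\varphi^t$, where $\varphi$ is the golden ratio, so (c) holds. The gaps of a semigroup with $k$ generators form a definable set. Thus the Frobenius number and the number of gaps are ELR for \emph{any} $k$ positive elements of this ring. On the other hand, (a) fails for $\Z[t,2^t]$, for $\Z[2^t,3^t]$, and for $\Z[t,F_t]$.

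The second result concerns polynomial coefficients in several parameters. It needs one more kind of closed form.

\begin{definition}
A \emph{Pell unit} is a real number $\eps>1$ such that $\eps+\eps^{-1}$ is an integer. The field $\Q(\eps)$ is then real quadratic, and the conjugate of $\eps$ is $\eps^{-1}$. An \emph{$\eps$-polynomial} is an integer sequence $t\mapsto P(\eps^t)$ with $P\in\Q(\eps)[u,u^{-1}]$. A function $g$ is \emph{$\eps$-EQP} if there are $d$ and $P_0,\dots,P_{d-1}\in\Q(\eps)[u,u^{-1}]\cup\{\pm\infty\}$ with $g(t)=P_{t\bmod d}(\eps^t)$ for all large $t$.
\end{definition}

\begin{theorem}[Curve Form]\label{CF}
Let $C\subseteq\CC^k$ be an algebraic curve. Let $S$ be definable over $\Z[t_1,\dots,t_k]$, let $\mathbf{c}\in\Z[t_1,\dots,t_k]^n$, and fix $\ell$. Then $C\cap\Z^k$ is the union of a finite set and finitely many sequences $\p(1),\p(2),\dots$, each with the following properties.
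\begin{enumerate}
\item The coordinates of $\p(s)$ and the value $f_\ell(\p(s))$ are either all polynomials in $s$, or all $\eps$-polynomials in $s$ for one Pell unit $\eps$. Here $f_\ell(\p(s))$ may also be a constant $\pm\infty$.
\item The size $|S(\p(s))|$ is a recurrence or the constant $\infty$.
\end{enumerate}
In particular, the points $(\p,f_\ell(\p))$ with $\p\in C\cap\Z^k$ and $f_\ell(\p)$ finite lie on an algebraic curve.
\end{theorem}

Both theorems rest on the following case, which is the heart of the paper.

\begin{theorem}[Pell Form]\label{PF}
Let $\eps$ be a Pell unit. Let $S$ be definable over the ring of $\eps^2$-polynomials, and let $\mathbf{c}$ be a vector of $\eps^2$-polynomials. Then $f_\ell$ is $\eps$-EQP for every $\ell$, and $|S(t)|$ is ELR.
\end{theorem}

\begin{remark}
The passage from $\eps^2$ to $\eps$ cannot be avoided, as we show at the end of Section \ref{S4}. So the optimum need not be a quasi-polynomial in the coefficients; it can involve a square root.
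\end{remark}

For $\Lambda=\Z[t]$, the finite values of $f_\ell$ grow polynomially, and an ELR function of polynomial growth is EQP by Kronecker's theorem. Thus Theorem \ref{RF} contains the main theorem of \cite{Shen} and its extension in \cite{BGW}. We do not reprove that case: Theorem \ref{BGW} is one of our inputs.

The proofs in \cite{CLS,Shen,BGW} write each indeterminate in base $t$, with a bounded number of unbounded digits. We use an unbounded number of bounded digits, read by a finite automaton. Translating formulas into automata goes back to B\"uchi \cite{Buc}, and the finiteness of carries in a Pisot base is due to Frougny \cite{Fro}. Frougny and Sakarovitch \cite{FS} folded base $\varphi$ expansions once, at the radix point. Automata also handle multiplication by one fixed quadratic irrational, by work of Hieronymi; see \cite{HNP}. Our multipliers grow with $t$. The additional idea is to fold the expansion every $t$ places, so that one automaton serves for all $t$.

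In the last section we turn to the convex hull of $L(t)$. Over $\Z[t]$ it has boundedly many vertices \cite{Shen}, which is false for Fibonacci coefficients \cite{Rub}. We parametrize the vertices nonetheless, and we prove that all the face numbers are EQP whenever (c) holds.

\subsection{Notation}
The letters $t$ and $\ell$ denote positive integers, and $t\gg0$ abbreviates ``for all large $t$.'' Vectors are compared coordinate by coordinate, and $\|\cdot\|$ is the maximum norm. We regard $\Qb$ as a subfield of $\CC$, and $\mathcal{O}_K$ is the ring of integers of a number field $K$. To \emph{pass to progressions} is to replace $t$ by $dt+j$, where $j$ runs over a full set of residues modulo $d$, chosen as large as we wish. A function is ELR (or EQP) if and only if it is so on each of these progressions.

\section{Proof that Theorem \ref{PF} implies Theorem \ref{CF} and the sufficiency of (c)}\label{S2}

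In Theorem \ref{RF}, the implications (d)$\Rightarrow$(a)$\Rightarrow$(b) are trivial, and (b)$\Rightarrow$(c) is proved in Section \ref{S5}. In this section we assume Theorem \ref{PF} and deduce Theorem \ref{CF} and (c)$\Rightarrow$(d).

We use Siegel's theorem \cite{Sie}: if an irreducible affine curve has infinitely many integer points, then its smooth projective model has genus $0$ and has at most two points at infinity, meaning points where some coordinate has a pole. The following consequence is classical.

\begin{lemma}\label{param}
Let $C\subseteq\CC^k$ be an irreducible curve with infinitely many integer points. Then $C$ is defined over $\Q$, and its vector of coordinate functions equals $\mathbf{P}(z)$ for a rational function $z$ on $C$, where one of the following holds.
\begin{enumerate}
\item[(i)] We have $z\in\Q(C)$ and $\mathbf{P}\in\Q[u]^k$. At all but finitely many integer points, $z$ takes an integer value.
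\item[(ii)] For a real quadratic field $K$ we have $z\in K(C)$ and $\mathbf{P}\in K[u,u^{-1}]^k$, and both positive and negative powers of $u$ occur in $\mathbf{P}$. At all but finitely many integer points, the values of $z$ lie in finitely many cosets $\zeta\eps^{\Z}\subseteq K^\times$, where $\eps$ is the least Pell unit in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The integer points are Zariski dense in $C$, so $C$ is defined over $\Q$. All but finitely many of them are nonsingular, and these give rational points of the smooth model. By Siegel's theorem the model is therefore $\mathbb{P}^1$ over $\Q$, with one or two points at infinity.

If there is one, it is rational. Let $z$ be a coordinate on $\mathbb{P}^1$ with its pole there. The coordinates of $C$ are then polynomials $P_i(z)$, and some $P_i$ is nonconstant. At a nonsingular integer point $\p$, the number $z(\p)$ is a rational root of $P_i(u)-p_i$, so its denominator divides a fixed integer. Rescaling $z$ gives (i).

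If there are two, they are defined over a field $K$ of degree at most $2$. Let $z$ be a coordinate over $K$ with its zero at one and its pole at the other. The coordinates of $C$ are Laurent polynomials in $z$, and powers of both signs occur. The equations $P_i(z(\p))=p_i$ show that there is a fixed integer $D\ge1$ for which $Dz(\p)$ and $D/z(\p)$ are algebraic integers. So $Dz(\p)$ divides $D^2$ in $\mathcal{O}_K$, and the values $z(\p)$ lie in finitely many cosets of $\mathcal{O}_K^\times$. There are infinitely many such values, so $\mathcal{O}_K^\times$ is infinite. Hence $K$ is real quadratic, and $\eps^\Z$ has finite index in $\mathcal{O}_K^\times$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CF}]
We may treat the components of $C$ separately and ignore those with finitely many integer points. Apply Lemma \ref{param}.

In case (i), let $D$ be a common denominator for $\mathbf{P}$. For an integer $j$, the vector $\mathbf{P}(\pm Ds+j)-\mathbf{P}(j)$ lies in $\Z[s]^k$. So, up to a finite set, $C\cap\Z^k$ is the union of the sequences $\mathbf{P}(\pm Ds+j)$ with $0\le j<D$ and $\mathbf{P}(j)\in\Z^k$. Theorem \ref{BGW} applies along each of them.

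In case (ii), fix a coset and consider $\mathbf{P}(\zeta\eps^s)$ for $s\in\Z$. The difference between this vector and its conjugate is a vector of Laurent polynomials in $\eps^s$. So $\mathbf{P}(\zeta\eps^s)$ is rational either for finitely many $s$ or for all $s$. In the latter case, the set of $s$ for which it is integral has some period $d$, because $\eps$ has finite order modulo every nonzero ideal of $\mathcal{O}_K$. So, up to a finite set, $C\cap\Z^k$ is a finite union of sequences $\mathbf{P}(\zeta\eps^{\pm2ds+j})$, $s\ge1$. Their coordinates are $\eps^2$-polynomials, and Theorem \ref{PF} applies along each of them.

In both cases we finish by passing to progressions in $s$.
\end{proof}

We now recall three standard facts about recurrences; see \cite{EPSW}.

\begin{enumerate}
\item[(R1)] A recurrence $a$ has a unique expression $a(t)=\sum_\gamma p_\gamma(t)\gamma^t$ for $t\gg0$, with finitely many nonzero \emph{roots} $\gamma$ and nonzero $p_\gamma\in\Qb[t]$. The roots are algebraic integers, and the conjugates of a root are roots. Each root has $|\gamma|\le\limsup|a(t)|^{1/t}$. The sequence $a$ is eventually periodic modulo every positive integer.
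\item[(R2)] For a finitely generated torsion-free group $\Gamma\subseteq\Qb^\times$, let $E(\Gamma)$ be the ring of finite sums $\sum_{\gamma\in\Gamma}p_\gamma(t)\gamma^t$ with $p_\gamma\in\Qb[t]$. It is a Laurent polynomial ring over $\Qb[t]$. Hence it is an integrally closed domain, and its units are the $c\gamma^t$ with $c\ne0$. By the Skolem--Mahler--Lech theorem, a nonzero element of $E(\Gamma)$ vanishes at only finitely many $t$.
\item[(R3)] After passing to progressions, any finite set of recurrences lies in one ring $E(\Gamma)$. One takes $d$ to be the order of the torsion subgroup of the group generated by the roots.
\end{enumerate}

\begin{proposition}\label{two}
Suppose that $\Lambda$ satisfies \textup{(c)}, and let $a_1,\dots,a_k\in\Lambda$. After passing to progressions, one of the following holds on each progression.
\begin{enumerate}
\item[(i)] All $a_i$ lie in $\Z[z]$ for a recurrence $z$ with $z(t)\to+\infty$.
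\item[(ii)] All $a_i$ are $\eps^2$-polynomials for a Pell unit $\eps$.
\end{enumerate}
\end{proposition}

\begin{proof}
Condition (c) is inherited by progressions, so by (R3) we may assume that $\mathbf{a}=(a_1,\dots,a_k)$ has entries in $E(\Gamma)$. If $\mathbf{a}$ is constant, (i) holds with $z=t$. Otherwise the domain $\Qb[\mathbf{a}]$ has transcendence degree $1$. It is the coordinate ring of an irreducible curve $C$ that contains the points $\mathbf{a}(t)$. By (R2), $\mathbf{a}(t)$ takes each value only finitely often.

Let $z$ and $\mathbf{P}$ be given by Lemma \ref{param}, and write $z=G_1(\mathbf{a})/G_2(\mathbf{a})$ with polynomials $G_1,G_2$. The equation $\mathbf{a}=\mathbf{P}(z)$ shows that $z$ is integral over $\Qb[\mathbf{a}]$, so $z\in E(\Gamma)$. By (R2), $G_2(\mathbf{a}(t))\ne0$ for $t\gg0$, and then $z(t)$ is the value of the rational function $z$ at the point $\mathbf{a}(t)$.

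In case (i) of the lemma, $z(t)$ is an integer for $t\gg0$, so $z$ is a recurrence. It is nonconstant, so $|z(t)|\to\infty$ by (R2). We may take $G_1$ and $G_2$ with integer coefficients. Then $z(t)$ eventually has the sign of $G_1(\mathbf{a})G_2(\mathbf{a})\in\Lambda$, which is eventually periodic. Let $D$ be a common denominator for $\mathbf{P}$. After passing to progressions, $z=\pm Dz_1+j$ for a fixed sign, a fixed integer $j$, and a recurrence $z_1\to+\infty$. The vector $\mathbf{P}(\pm Du+j)-\mathbf{P}(j)$ lies in $\Z[u]^k$, and $\mathbf{P}(j)$ is integral because $\mathbf{a}(t)$ is. So all $a_i$ lie in $\Z[z_1]$.

In case (ii) of the lemma, $1/z$ is also integral over $\Qb[\mathbf{a}]$. So $z$ is a unit $c\gamma^t$ of $E(\Gamma)$. Its values eventually lie in $K$, so $c,\gamma\in K$. Two of the values lie in the same coset of $\eps^\Z$, so $\gamma\in\mathcal{O}_K^\times$. Then $\gamma^2$ is a positive unit of norm $1$, hence a power of $\eps$. On progressions modulo $4$, $z$ is a constant times a power of $\eps^{2t}$, which gives (ii).
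\end{proof}

\begin{proof}[Proof that \textup{(c)} implies \textup{(d)}]
Apply Proposition \ref{two} to the coefficients of $S$ and $\mathbf{c}$. In case (ii), use Theorem \ref{PF}; an $\eps$-EQP function is ELR. In case (i), Theorem \ref{BGW} shows that $f_\ell(t)$ and $|S(t)|$ have the form $g(z(t))$ with $g$ EQP. Such a function is ELR, because $z(t)$ tends to $+\infty$ and is eventually periodic modulo the period of $g$.
\end{proof}

\section{Reduction using folded representations}\label{S3}

In this section we reduce Theorem \ref{PF} to a statement about regular languages. Fix a Pell unit $\eps$, and put
\[
K:=\Q(\eps),\qquad \tau:=\eps+\eps^{-1}\ge3,\qquad q:=\eps^{2t}.
\]
The coefficients in Theorem \ref{PF} are Laurent polynomials in $q$. For $i\in\Z$, let
\[
U_i:=\frac{\eps^{i}+\eps^{1-i}}{1+\eps}.
\]
Then $U_0=U_1=1$ and $U_{i+1}=\tau U_i-U_{i-1}$, so the $U_i$ are integers. Also $U_{1-i}=U_i$.

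For $r\ge1$, let $\Sigma_r$ be the finite alphabet whose letters are the tuples $(d_j)_{-r\le j<r}$ of integers with $|d_j|\le\tau$. A word $w=w_1\cdots w_t$ with letters $w_i=(w_{i,j})_j$ \emph{represents} the integer
\begin{equation}\label{value}
\val{w}:=\sum_{j=-r}^{r-1}\sum_{i=1}^{t}w_{i,j}\,U_{2tj+i}
=\frac1{1+\eps}\sum_{j=-r}^{r-1}\sum_{i=1}^{t}w_{i,j}\left(q^{j}\eps^{i}+q^{-j}\eps^{1-i}\right).
\end{equation}
Note that the length of the word is the parameter $t$. A word over a product of such alphabets represents an integer vector, one coordinate for each factor. Let $I_r(t)$ be the set of integers represented by words of length $t$ over $\Sigma_r$.

\begin{lemma}\label{range}
The set $I_r(t)$ contains every integer $x$ with $|x|\le q^r/2$, and it is contained in $[-2q^r,2q^r]$.
\end{lemma}

\begin{proof}
For $j\ge0$, the index $2tj+i$ runs over $(2tj,2tj+t]$. For $j<0$ we have $U_{2tj+i}=U_{2t|j|+1-i}$, and the new index runs over $(2t|j|-t,2t|j|]$. So each of $U_1,\dots,U_{2rt}$ occurs exactly once in \eqref{value}.

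For $i\ge1$ we have $U_i<U_{i+1}<\tau U_i$. The greedy algorithm therefore represents every $x$ with $|x|<U_{2rt+1}$, and $U_{2rt+1}>\eps q^r/(1+\eps)>q^r/2$. In the other direction, $U_i\le\eps^{i-1}$ for $i\ge1$, so $|\val{w}|<\tau q^r/(\eps-1)$. Finally $\tau<2(\eps-1)$, because $\eps-\eps^{-1}\ge\sqrt5>2$.
\end{proof}

\begin{theorem}[Regular Form]\label{Reg}
Let $S(t)\subseteq\Z^n$ be definable over the $\eps^2$-polynomials and finite for all $t$. There are an integer $r$ and a regular language $\mathcal{L}$ over $\Sigma_r^n$ such that, for all $t$, the map $w\mapsto\val{w}$ is a bijection from the words of length $t$ in $\mathcal{L}$ to $S(t)$.
\end{theorem}

The proof is in Section \ref{S4}. To apply the theorem, we need to evaluate words with repeated blocks.

\begin{lemma}\label{pump}
Let $u_0,\dots,u_k$ be words and $v_1,\dots,v_k$ nonempty words over $\Sigma_r$. As a function of $h_1,\dots,h_k\ge0$, the integer $\val{u_0v_1^{h_1}u_1\cdots v_k^{h_k}u_k}$ is a Laurent polynomial over $K$ in $\eps^{|v_1|h_1},\dots,\eps^{|v_k|h_k}$.
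\end{lemma}

\begin{proof}
The length $t$ is a constant plus $\sum_\kappa|v_\kappa|h_\kappa$, so $q$ is a constant times a monomial in the stated variables. The same is true of $\eps^p$, where $p$ is the number of letters before a given block $u_\kappa$ or $v_\kappa^{h_\kappa}$. Fix $j$ and a sign. The block $u_\kappa$ contributes a constant times $\eps^{\pm p}$ to $\sum_iw_{i,j}\eps^{\pm i}$. The block $v_\kappa^{h_\kappa}$ contributes a constant times
\[
\eps^{\pm p}\,\frac{\eps^{\pm|v_\kappa|h_\kappa}-1}{\eps^{\pm|v_\kappa|}-1}.
\]
Substituting in \eqref{value} proves the lemma.
\end{proof}

\begin{proof}[Proof that Theorem \ref{Reg} implies Theorem \ref{PF}]
First consider a formula with no free variables. Apply Theorem \ref{Reg} to the family that equals $\{0\}$ when the formula is true and is empty otherwise. The set of lengths of words in a regular language is eventually periodic, so the formula holds for an eventually periodic set of $t$. This applies to the statements ``$S(t)$ is bounded,'' ``$f_\ell(t)=+\infty$,'' and ``$f_\ell(t)=-\infty$.''

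To count $S(t)$, replace it by the empty set whenever it is unbounded. The new family is definable and finite. Its size is the number of words of length $t$ accepted by a deterministic automaton. This is a sum of entries of the $t^{\text{th}}$ power of a fixed integer matrix, hence a recurrence. So $|S(t)|$ is ELR.

Finally, the family $\{f_\ell(t)\}\cap\Z$ is definable by \eqref{fl}. Let $\mathcal{L}$ be its language, accepted by an automaton with $N$ states, and put $D=N!$. Suppose that a residue class modulo $D$ contains some $t_0\ge N$ with $f_\ell(t_0)$ finite. By the pumping lemma, the word of length $t_0$ in $\mathcal{L}$ can be written $uvu'$, with $1\le|v|\le N$ and $uv^*u'\subseteq\mathcal{L}$. For $h\ge0$, the word $uv\,(v^{D/|v|})^hu'$ lies in $\mathcal{L}$ and has length $t=t_0+Dh$, so it represents $f_\ell(t)$. By Lemma \ref{pump}, $f_\ell(t)$ is a Laurent polynomial in $\eps^{Dh}=\eps^{-t_0}\eps^t$ for these $t$. On the remaining classes $f_\ell$ is eventually infinite, with eventually periodic sign. So $f_\ell$ is $\eps$-EQP.
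\end{proof}

\section{Proof of Theorem \ref{Reg}}\label{S4}

The proof has three steps. We first bound the quantified variables by powers of $q$, so that they too are represented by words of length $t$. Next we build an automaton for a single inequality. The closure properties of regular languages then take care of the rest of the formula.

The first step is a form of Cooper's elimination argument \cite{Coo}. Similar bounds appear in \cite{Goo,BGNW}, and we include a proof for completeness.

\begin{proposition}\label{bounded}
Let $S(t)\subseteq\Z^n\times\Z$, with $n\ge0$, be defined by a formula whose coefficients have absolute value at most $H(t)$, where $H(t)\ge2$. There is a constant $r$ with the following property. If $(\x,y)\in S(t)$ for some $y$, then this holds for some $y$ with $|y|\le H(t)^r(1+\|\x\|)$.
\end{proposition}

\begin{proof}
Call an integer \emph{small} if its absolute value is at most a power of $H(t)$ whose exponent depends only on the formula. Write $[z]_N=\max(-N,\min(z,N))$. We claim that for each subformula and each $t$, there are small positive integers $M,N$ and boundedly many linear forms $\lambda_j$ with small integer coefficients, such that the truth of the subformula at a point depends only on the residue of the point modulo $M$ and on the values $[\lambda_j]_N$.

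For an inequality $\lambda\le b$, take $M=1$ and $N=|b|+1$. For a Boolean combination, take all the forms, the product of the moduli, and the largest threshold. It remains to treat $\exists y\,\theta(\x,y)$, given the claim for $\theta$.

Add the form $y$ to the list for $\theta$, and let $a$ be the product of the absolute values of the nonzero coefficients of $y$. Rescale the forms that involve $y$, and replace $N$ by $aN$. We may then assume that the forms are $\nu_i(\x)$ and $ay-\mu_j(\x)$, with $\mu_0=0$.

Suppose that $\theta(\x,y)$ holds. If $|ay-\mu_j(\x)|\ge N+aM$ for all $j$, then moving $y$ by $M$ toward $0$ lowers $|y|$ and changes no residue or truncated value. So we may choose $y$ such that
\[
\delta:=ay-\mu_j(\x)\quad\text{satisfies}\quad|\delta|<N+aM
\]
for some $j$. This $y$ obeys a bound of the form stated in the proposition.

Now let $\x'\equiv\x\pmod{aM}$, and suppose that all the forms $\nu_i$ and $\mu_i-\mu_{i'}$ have the same truncations $[\,\cdot\,]_{2N+aM}$ at $\x$ and at $\x'$. Put $y'=y+\mu_j(\x'-\x)/a$, an integer congruent to $y$ modulo $M$. For every $i$,
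\[
ay-\mu_i(\x)=\delta+(\mu_j-\mu_i)(\x),\qquad ay'-\mu_i(\x')=\delta+(\mu_j-\mu_i)(\x').
\]
These two numbers have the same truncation $[\,\cdot\,]_N$, so $\theta(\x',y')$ holds. This proves the claim for $\exists y\,\theta$. The proposition follows by taking for $\theta$ the formula that defines $S$.
\end{proof}

In particular, if a definable set $S(t)\subseteq\Z^n$ is finite, then its points have norm at most a fixed power of $H(t)$. To see this, apply the proposition to the set of $y$ with $S(t)\subseteq[-y,y]^n$.

For the second step we use the theorem that a two-way finite automaton, whose head moves in both directions between two end markers, accepts a regular language \cite{She}.

\begin{proposition}\label{atomic}
Let $a_1,\dots,a_n,b\in K[q,q^{-1}]$. The nonempty words $w$ over $\Sigma_{r_1}\times\dots\times\Sigma_{r_n}$ for which $\x=\val{w}$ satisfies $\sum_k a_kx_k\le b$ at $t=|w|$ form a regular language.
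\end{proposition}

\begin{proof}
Substitute \eqref{value} into $\sum_k a_kx_k-b$. Multiply by $1+\eps$ and by a positive integer that clears denominators. The result has the form
\[
Z=\sum_{j=-J}^{J}\left(\sum_{i=1}^t\alpha_j(w_i)\,\eps^{2tj+i}+\gamma_j\,\eps^{2tj}+\sum_{i=1}^t\beta_j(w_i)\,\eps^{2tj+1-i}\right).
\]
Here $\gamma_j\in\mathcal{O}_K$, and $\alpha_j,\beta_j$ are functions from the alphabet to $\mathcal{O}_K$. None of $J,\alpha_j,\beta_j,\gamma_j$ depends on $t$. We must decide whether $Z\le0$.

The exponents $2tj+i$ and $2tj+1-i$ together cover the integers in $(-2tJ-t,\,2tJ+t]$ exactly once. Write $Z=\sum_pe_p\eps^p$ accordingly, adding $\gamma_j$ to the term $\beta_j(w_1)$. A two-way automaton can produce the $e_p$ in order of decreasing $p$. For $j=J,J-1,\dots,-J$, it reads the word from right to left to obtain the $\alpha_j(w_i)$, and then from left to right to obtain the $\beta_j(w_i)$.

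Start with $s=0$, and replace $s$ by $\eps s+e_p$ as each $e_p$ is produced. The final value of $s$ is $Z$ times a power of $\eps$. We show that finitely many states suffice to find its sign. Let $B$ bound the absolute values of all possible $e_p$ and of their conjugates. If $|s|>B/(\eps-1)$ at some step, then $\eps s+e_p$ has the same sign as $s$ and a larger absolute value. The sign of $Z$ is then known, and the automaton can stop. Until that happens, $s$ is an element of $\mathcal{O}_K$ with $|s|\le B/(\eps-1)$. Its conjugate has absolute value at most $B/(1-\eps^{-1})$, because the conjugate of $\eps$ is $\eps^{-1}$. Only finitely many elements of $\mathcal{O}_K$ satisfy both bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Reg}]
Write the formula for $S$ as $Q_1y_1\cdots Q_py_p\,\theta(\x,y_1,\dots,y_p)$, where the $Q_k$ are quantifiers and $\theta$ is quantifier-free. Its coefficients are bounded by a fixed power of $q$ for all $t\ge1$. Since $S(t)$ is finite, Proposition \ref{bounded} and Lemma \ref{range} give an $r$ with $S(t)\subseteq I_r(t)^n$ for all $t$.

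Choose $r_1,\dots,r_p$ in turn as follows. Apply Proposition \ref{bounded} to the subformula that follows $Q_ky_k$, and to its negation. By Lemma \ref{range}, the following holds once $r_k$ is large enough. Whenever $\x\in I_r(t)^n$ and $y_i\in I_{r_i}(t)$ for all $i<k$, every truth value that this subformula takes for some $y_k\in\Z$ is also taken for some $y_k\in I_{r_k}(t)$. By induction from the innermost quantifier, restricting each $y_k$ to $I_{r_k}(t)$ does not change the truth of the formula at any $\x\in I_r(t)^n$.

By Proposition \ref{atomic} and closure under Boolean operations, the words over $\Sigma_r^n\times\Sigma_{r_1}\times\dots\times\Sigma_{r_p}$ that represent solutions of $\theta$ form a regular language. A restricted existential quantifier deletes one component from every letter, which preserves both length and regularity. Universal quantifiers are handled by complementation. So the words $w$ over $\Sigma_r^n$ with $\val{w}\in S(|w|)$ form a regular language $\mathcal{L}_0$.

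It remains to remove repetitions. The pairs $(w,w')$ of words of equal length such that $\val{w'}=\val{w}$ and $w'$ precedes $w$ lexicographically form a regular language, by Proposition \ref{atomic} again. Delete from $\mathcal{L}_0$ the projection of this language to $w$. What is left is the required $\mathcal{L}$.
\end{proof}

\begin{remark}
The conclusion of Theorem \ref{PF} cannot be improved to ``$\eps^2$-EQP.'' For $h\ge1$, minimize $x_3$ subject to
\[
|F_{2h}x_1-F_{2h+1}x_2|\le x_3,\qquad 1\le x_1\le x_3 .
\]
The vectors $(F_{2h}x_1-F_{2h+1}x_2,\,x_1)$ with $x_1,x_2\in\Z$ form a lattice of index $F_{2h+1}$ in $\Z^2$. It is invariant under a quarter turn, since $F_{2h}^2\equiv-1\pmod{F_{2h+1}}$. Taking $(x_1,x_2)=(F_{h+1},F_h)$ gives the vector $((-1)^hF_h,F_{h+1})$, of squared length $F_{2h+1}$. This vector and its quarter turn are therefore a basis. Every nonzero lattice vector other than its four rotations has squared length at least $2F_{2h+1}$, and so has maximum norm greater than $F_{h+1}$. Hence the minimum is $F_{h+1}$.

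Now take $h=2t$ and $\eps=\varphi^2$. The coefficients $F_{4t}$ and $F_{4t+1}$ are $\eps^2$-polynomials, while the optimum $F_{2t+1}$ grows like $\eps^t$.
\end{remark}

\section{Proof of the necessity of (c)}\label{S5}

We now prove (b)$\Rightarrow$(c), which completes the proof of Theorem \ref{RF}. Assume (b). For $a\in\Lambda$, maximize $x$ subject to $0\le x\le1$ and $a(t)x\ge0$. The optimum is $1$ if $a(t)\ge0$ and $0$ otherwise. A bounded ELR function is eventually periodic. Using both $a$ and $-a$, we see that the sign of $a$ is eventually periodic.

For $P,Q\in\Lambda$, the maximum of $x$ subject to $0\le(Q^2+1)x\le P^2$ is $\lfloor P^2/(Q^2+1)\rfloor$. So it is enough to prove the following. For related results on quotients of recurrences, see Corvaja and Zannier \cite{CZ}; we do not use them.

\begin{proposition}\label{floor}
If the recurrences $a$ and $b$ are not algebraically dependent, then there are $P,Q\in\Z[a,b]$ for which $\lfloor P^2/(Q^2+1)\rfloor$ is not ELR.
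\end{proposition}

\begin{proof}
Suppose that all these functions are ELR. Pass to progressions as in (R3). If $a$ and $b$ satisfied a relation on every progression, the product of these relations would hold for $t\gg0$. So we may restrict to one progression and assume that $a,b\in E(\Gamma)$ are algebraically independent over $\Q$. Let $K_0$ be a number field that contains $\Gamma$ and the coefficients of $a$ and $b$.

\textbf{Leading pairs.} The group $\Qb^\times$ modulo roots of unity is torsion-free and abelian, so we may fix a total order on it compatible with multiplication. This orders every torsion-free subgroup of $\Qb^\times$. Order the group $\Gamma\times\Z$ by comparing pairs $(\gamma,i)$ first by $|\gamma|$, then by $i$, and then by the fixed order. For nonzero $g\in E(\Gamma)$, let $\lp(g)$ be the largest pair $(\gamma,i)$ such that $t^i\gamma^t$ occurs in $g$. Then $\lp$ takes products in $E(\Gamma)$ to products in $\Gamma\times\Z$. It is unchanged if $\Gamma$ is enlarged, and the substitution $t\mapsto dt$ changes it from $(\gamma,i)$ to $(\gamma^d,i)$.

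Call a nonzero algebraic integer \emph{dominant} if none of its conjugates has larger absolute value. If $g$ is a recurrence and $\lp(g)=(\gamma,i)$, then $i\ge0$, and $\gamma$ is dominant by (R1). By Kronecker's theorem, either $\gamma=1$ or $|\gamma|>1$.

\textbf{Step 1.} \emph{There are nonzero $P,Q\in\Z[a,b]$ whose leading pairs are independent in the free abelian group $\Gamma\times\Z$.}

Otherwise the leading pairs of all nonzero elements of $\Q[a,b]$ lie on one line in $\Gamma\times\Z\cong\Z^s$. Let $V_N$ be the $\Q$-span of the $a^ib^j$ with $0\le i,j\le N$. All pairs that occur in elements of $V_N$ lie in a box of side $O(N)$, so only $O(N)$ of them are leading pairs. An element of $V_N$ is determined by its coefficients at those pairs, and the coefficients lie in $K_0$. Hence $\dim_\Q V_N=O(N)$. But $\dim_\Q V_N=(N+1)^2$.

\textbf{Step 2.} \emph{Let $P,Q\in\Z[a,b]$ have $\lp(P)=(\alpha,i)$ and $\lp(Q)=(\beta,j)\ne(1,0)$. If $|\alpha|>|\beta|$, then $\alpha/\beta$ is dominant and $i\ge j$.}

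Write $P^2=(Q^2+1)W+\rho$, where $W=\lfloor P^2/(Q^2+1)\rfloor$ and $0\le\rho\le Q^2$. By assumption $W$ is ELR. After a substitution $t\mapsto dt$, all of $P,Q,W,\rho$ are recurrences that agree for $t\gg0$ with elements of one ring $E(\Gamma')$. By (R1), every root of $\rho$ has absolute value at most $|\beta|^{2d}<|\alpha|^{2d}$. So $(Q^2+1)W$ has the same leading pair as $P^2$, namely $(\alpha^{2d},2i)$. The leading pair of $Q^2+1$ is $(\beta^{2d},2j)$, since this pair exceeds $(1,0)$. Therefore
\[
\lp(W)=\left((\alpha/\beta)^{2d},\,2(i-j)\right).
\]
As $W$ is a recurrence, $i\ge j$ and $(\alpha/\beta)^{2d}$ is dominant. Then $\alpha/\beta$ is dominant as well.

\textbf{Step 3.} Take $P,Q$ from Step 1, with leading pairs $(\alpha,i)$ and $(\beta,j)$. We reach a contradiction by applying Step 2 to their powers.

\textbf{Case 1:} $\alpha$ and $\beta$ are multiplicatively independent. Then $|\alpha|,|\beta|>1$. For each $n\ge1$, let $m$ be the least integer with $|\alpha|^m>|\beta|^n$. By Step 2 for $P^m$ and $Q^n$, the number $\alpha^m/\beta^n$ is an algebraic integer in $K_0$ whose conjugates all have absolute value at most $|\alpha|$. There are only finitely many such numbers, but different $n$ give different ones.

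\textbf{Case 2:} one of $\alpha,\beta$ equals $1$, say $\beta$. By independence of the pairs, $|\alpha|>1$ and $j\ge1$. Step 2 for $P$ and $Q^{i+1}$ gives $i\ge(i+1)j$, which is false.

\textbf{Case 3:} $\alpha$ and $\beta$ are multiplicatively dependent, and neither equals $1$. Both have absolute value greater than $1$, so after replacing $P$ and $Q$ by positive powers we have $\alpha=\beta$. By independence of the pairs $i\ne j$, say $i<j$. Step 2 for $P^{i+2}$ and $Q^{i+1}$ gives $(i+2)i\ge(i+1)j\ge(i+1)^2$, which is false.
\end{proof}

\section{The convex hull of the feasible lattice points}\label{S6}

Shen proved the following conjecture of Calegari and Walker \cite{CW}. We state it for polytopes given by inequalities, as it is quoted in \cite{BGW}.

\begin{theorem}[\cite{Shen}]\label{ShenHull}
For a PILP over $\Z[t]$ with $R(t)$ bounded for all $t$, there is a $d$ such that on each residue class modulo $d$, the vertices of the convex hull of $L(t)$ are given for $t\gg0$ by a fixed finite list of polynomial vectors.
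\end{theorem}

No finite list can suffice in our setting. In Rubin's example \cite{Rub}, the lattice points with $x,y\ge0$ and $F_{2t}x+F_{2t+1}y\le F_{2t+1}^2-1$ have a convex hull with $t+3$ vertices. The next two theorems show that behavior this regular is the rule. Call a set of integer vectors \emph{Presburger} if it is defined by a formula with constant coefficients.

\begin{theorem}\label{vertices}
Consider a PILP over the $\eps^2$-polynomials with $L(t)$ finite for all $t$. There are an integer $k$, finitely many vectors $\mathbf{G}_j$ of Laurent polynomials over $\Q(\eps)$ in $k$ variables, and Presburger sets $E_j\subseteq\Z^{k+1}$, such that for every $t$ the points
\[
\mathbf{G}_j(\eps^{h_1},\dots,\eps^{h_k}),\qquad(t,h_1,\dots,h_k)\in E_j,
\]
list the vertices of the convex hull of $L(t)$ without repetition.
\end{theorem}

\begin{theorem}\label{faces}
Let $\Lambda$ satisfy condition \textup{(c)} of Theorem \ref{RF}, and consider a PILP over $\Lambda$ with $L(t)$ finite for all $t$. For every $e\ge0$, the number of $e$-dimensional faces of the convex hull of $L(t)$ is EQP.
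\end{theorem}

Theorem \ref{Reg} does not apply directly, because a convex combination multiplies two unknowns. We therefore start from a small definable set that contains the vertices. Its language is so thin that its points can be labeled by a few exponents, and convexity becomes a Presburger condition on those exponents. Let
\[
T(t):=\{\x\in L(t)\mid\text{there is no }\mathbf{y}\in L(t)\setminus\{\x\}\text{ with }2\x-\mathbf{y}\in L(t)\}.
\]
This family is definable and contains every vertex. The following count is the argument of Hayes and Larman \cite{HL}.

\begin{proposition}\label{HL}
If the PILP in Theorem \ref{vertices} has $m$ constraints, then $|T(t)|=O(t^m)$.
\end{proposition}

\begin{proof}
For $\x\in L(t)$, the slacks $\sigma_i(\x)=(\mathbf{b}(t)-A(t)\x)_i$ are nonnegative integers. By Proposition \ref{bounded} they have $O(t)$ binary digits, where $0$ has no digits. Suppose that $\x\ne\mathbf{y}$ in $L(t)$, and that $\sigma_i(\x)$ and $\sigma_i(\mathbf{y})$ have equally many digits for each $i$. Then $\sigma_i(2\x-\mathbf{y})=2\sigma_i(\x)-\sigma_i(\mathbf{y})\ge0$ for each $i$, so $\x\notin T(t)$. Thus a point of $T(t)$ is determined by its $m$ digit counts.
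\end{proof}

The next lemma is a simple case of a principle that appears in \cite{vdD}.

\begin{lemma}\label{signs}
Let $Y\subseteq\R^N$ be semialgebraic, and let $\mathbf{G}$ be a vector of $N$ real Laurent polynomials in $k$ variables. Then $\{\mathbf{h}\in\Z^k\mid\mathbf{G}(\eps^{h_1},\dots,\eps^{h_k})\in Y\}$ is Presburger.
\end{lemma}

\begin{proof}
The set is described by the signs of finitely many sums $\sum_{i=1}^pc_i\eps^{n_i}$, where the $c_i$ are nonzero real constants and the $n_i$ are integer linear forms in $\mathbf{h}$. We show by induction on $p$ that each sign condition is Presburger in $(n_1,\dots,n_p)$. This is clear for $p\le1$. Choose an integer $B$ with $\eps^B\min_i|c_i|>\sum_i|c_i|$. Where the $n_i$ differ pairwise by more than $B$, the sum has the sign of the $c_i$ with the largest exponent. The remaining region is a finite union of sets $n_i=n_{i'}+\delta$ with $i\ne i'$ and $|\delta|\le B$. On each of them two terms merge or cancel, and the inductive hypothesis applies.
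\end{proof}

We also use the structure theorem for thin languages \cite{SYZS}: a regular language with polynomially many words of each length is a finite union of languages $u_0v_1^*u_1\cdots v_k^*u_k$, with nonempty words $v_i$.

\begin{proof}[Proof of Theorem \ref{vertices}]
Apply Theorem \ref{Reg} to $T$. By Proposition \ref{HL}, its language is a finite union as above. Index the members of the union by $j$. Give the word $u_0v_1^{h_1}u_1\cdots v_k^{h_k}u_k$ of the $j^{\text{th}}$ member the \emph{label} $(j,h_1,\dots,h_k)$, padding with zeros so that $k$ is the same for all $j$. The \emph{length} of a label is the length of its word, which is affine in $\mathbf{h}$ for each $j$. The \emph{point} of a label is the vector its word represents. By Lemma \ref{pump}, it has the form $\mathbf{G}_j(\eps^{h_1},\dots,\eps^{h_k})$.

The points of the labels of length $t$ make up $T(t)$. By Lemma \ref{signs}, every semialgebraic condition on the points of a fixed number of labels is a Presburger condition on those labels.

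Call a label with point $\x$ \emph{good} if it satisfies two conditions. First, it is lexicographically least among the labels of the same length with point $\x$. Second, there are no $n+1$ labels of the same length, not necessarily distinct, whose points differ from $\x$ and have $\x$ in their convex hull. Membership in the convex hull of $n+1$ points is semialgebraic by the Tarski--Seidenberg theorem, so the good labels form a Presburger set. The sets $T(t)$ and $L(t)$ have the same convex hull. By Carath\'eodory's theorem, the good labels of length $t$ correspond bijectively to its vertices. Let $E_j$ consist of the $(t,\mathbf{h})$ for which $(j,\mathbf{h})$ is a good label of length $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{faces}]
We begin with a criterion for faces. Let $V$ be the vertex set of a polytope in $\R^n$, and let $\Pi$ be the affine hull of $e+1$ affinely independent points of $V$. Then $\Pi$ is the affine hull of a face if and only if $\Pi$ misses the convex hull of $V\setminus\Pi$. Indeed, both statements hold if $V\subseteq\Pi$. Otherwise, a hyperplane that cuts out the face contains $\Pi$ and has $V\setminus\Pi$ strictly on one side. Conversely, a linear function that strictly separates the two sets is constant on $\Pi$, so it cuts out a face with vertex set $V\cap\Pi$. By Carath\'eodory's theorem, the criterion need only be tested on $n+1$ points of $V\setminus\Pi$ at a time, and each such test is semialgebraic.

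Now pass to progressions as in Proposition \ref{two}.

In case (ii), use the good labels from the previous proof. Consider the $(e+1)$-tuples of good labels of a common length whose points are affinely independent and span the affine hull of a face. Among the tuples of a given length that span the same affine subspace, keep only the lexicographically least. By the criterion and Lemma \ref{signs}, the tuples kept form a Presburger set. Those of length $t$ correspond bijectively to the $e$-dimensional faces, and they form a family definable over $\Z[t]$. By Theorem \ref{BGW}, their number is EQP.

In case (i), our program is obtained from a PILP over $\Z[u]$ by setting $u=z(t)$. By Proposition \ref{bounded}, we can add constraints $|x_i|\le(u+2)^r$ without changing $L(t)$ for $t\gg0$. Theorem \ref{ShenHull} then gives the vertices, on each residue class of large $u$, as fixed polynomial vectors in $u$. A semialgebraic condition on such vectors is eventually true or eventually false. By the criterion, the number of $e$-dimensional faces is eventually periodic in $u$. By (R1), it is eventually periodic in $t$.
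\end{proof}

\end{document}
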